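\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}

\title{Jet schemes of arbitrary plane germs and equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be any germ of proper closed subscheme of the plane, over an algebraically closed field of any characteristic. For every $m$ we determine the irreducible components of the space of $m$-jets of $Z$ through the origin, their codimensions and their number. For a curve, the graph of these components, weighted by codimension and order, is an invariant of equisingularity. It determines the equisingularity class of a reduced curve with at most five branches, and this fails from six branches on. With one more weight it becomes a complete invariant of all reduced curves.
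\end{abstract}

\section{Introduction}

The study of singularities through their arcs and jets goes back to Nash \cite{N}. The irreducible components of jet schemes detect rational singularities of complete intersections \cite{Mu}, and they correspond to divisorial valuations of a smooth ambient space \cite{ELM}. They have been listed for few classes of singularities.

Let $C$ be a germ of plane curve, and $C_m^0$ the space of its $m$-jets centered at the origin. When $C$ is a complex branch, Mourtada \cite{Mo} found the components of $C^0_m$. He showed that the tree they form as $m$ varies, together with the multiplicity, is equivalent to the topological type of $C$. Abdallah, Leyton-\'Alvarez, Mourad and Mourtada \cite{ALMM} treated reduced Newton non-degenerate curves, for which the graph of components again determines the topological type. The related embedded Nash problem concerns arcs with an exact order of contact. It was solved for complex branches in \cite{B+}, and by de la Bodega \cite{dlB} for effective Cartier divisors on complex surfaces, in terms of an admissible resolution. At a given level $m$, this accounts for the components of $C_m^0$ whose generic arc has contact exactly $m+1$ with $C$; in general there are others.

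In this paper $k$ is algebraically closed of any characteristic, and $Z$ is defined by any nonzero proper ideal $I\subset k[[x,y]]$, of order $\mu$. Thus $Z$ may be reducible, nonreduced, degenerate, or not a divisor. It determines a finite subtree $\Theta$ of the valuative tree, with root $o$. This tree carries the log discrepancy $A$, an integer valued index $\iota$, and the function $\phi(\tau)=\tau(I)$. For a complex curve it is the Eggers--Wall tree relative to a transversal line, and $A-1$ is the Puiseux exponent. Put
\[
\PP_m=\bigl\{(n,\tau):\ \tau\in\Theta\setminus\{o\},\ \ \iota(\tau)\mid n,\ \ n\phi(\tau)=m+1\bigr\}\cup\bigl\{(\lceil\tfrac{m+1}{\mu}\rceil,o)\bigr\}.
\]
For $(n,\tau)\in\PP_m$, let $K(n,\tau)$ be the closure of the set of $m$-jets of the arcs $\gamma$ of order $n$ with $\ord_\gamma\ge n\tau$, and put $c(n,\tau)=\lceil nA(\tau)\rceil$. Theorem \ref{main} states that the irreducible components of $Z_m^0$ are the $K(n,\tau)$ for which
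\[
\text{there is no }(n-1,\tau')\in\PP_m\text{ with }\tau'>\tau\text{ and }c(n-1,\tau')<c(n,\tau),
\]
and that their codimensions are the $c(n,\tau)$. Their number is given in Corollary \ref{count}.

The difficulty is that an inequality between two valuations does not imply an inclusion between their sets of arcs \cite{Is,FPP}. Proposition \ref{key} avoids having to decide such inclusions. It shows that a set which is not a component is always absorbed through one of two explicit inclusions of codimension one.

For a curve $C$ we then consider the graph $\G(C)$ of components, each weighted by its codimension and by its order $n$. We prove the following.
\begin{itemize}
\item Equisingular curves have isomorphic graphs (Corollary \ref{inv}).
\item There are reduced complex curves with six branches, or any larger number, which have isomorphic graphs and different topological types (Theorem \ref{six}). This remains true with the weights of \cite{ALMM}. So the equisingularity theorems of \cite{Mo,ALMM} do not extend to all curves.
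\item The graph determines the equisingularity class of a reduced curve with at most five branches. It does so for every reduced curve if one also records, for each component, the gcd of the values of its valuation (Theorem \ref{five}).
\end{itemize}
The last item uses the order of the components, a weight which is not needed for the classes treated in \cite{Mo,ALMM}.

Sections 2 and 3 collect what we use about jets and about the valuative tree. The components are determined in Section 4, and their graph is studied in Section 5.

\section{Jet schemes}

Let $R=k[[x,y]]$, with maximal ideal $\mm$. An \emph{arc} is a local $k$-homomorphism $\gamma:R\to k[[t]]$, and an \emph{$m$-jet} is a local $k$-homomorphism $R\to k[t]/(t^{m+1})$. They form the fibres over $0$ of $\mathbb A^2_\infty$ and $\mathbb A^2_m$. Codimensions are always taken in $\mathbb A^2_\infty$ and $\mathbb A^2_m$. We put $\ord_\gamma h=\ord_t\gamma(h)$, and call $\ord_\gamma\mm$ the \emph{order} of $\gamma$. Automorphisms of $R$ act algebraically on jets, so we may change formal coordinates freely.

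The set $Z_m^0$ consists of the $m$-jets which vanish on $I$. Its inverse image among arcs is
\[
X_m=\{\gamma:\ \ord_\gamma I\ge m+1\}.
\]
Truncation is a linear projection. Hence the components of $Z_m^0$ and of $X_m$ correspond to each other and have the same codimensions.

A \emph{cylinder} is the inverse image of a constructible set of jets. An irreducible cylinder $T$ has a valuation $h\mapsto\min_{\gamma\in T}\ord_\gamma h$, which is also that of its closure. We use the change of variables theorem of Denef and Loeser \cite{DL} in the following form, valid in every characteristic (see \cite[\S6]{EM} and \cite{Zh}).

\begin{prop}\label{change}
Let $Y\to\mathbb A^2$ be a composition of point blow-ups. Let $T\subset Y_\infty$ be an irreducible cylinder along which $K_{Y/\mathbb A^2}$ has constant finite order $e$. Then the image of $T$ is an irreducible cylinder of codimension $\codim T+e$.
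\end{prop}

\section{The tree of a plane germ}

A branch $g=0$ defines a semivaluation $\nu_g(h)=(g,h)_0/\mult g$ of $R$. Let $\V$ be the set of semivaluations $\nu$ with $\nu(\mm)=1$ and $\nu\le\nu_g$ for some branch $g$, ordered pointwise. The following facts are due to Favre and Jonsson \cite{FJ}. For arbitrary characteristic see \cite[\S7]{J} and \cite[\S2]{L}.

\begin{itemize}
\item[(V1)] $\V$ is a tree with root $o=\ord_\mm$ and infimum $\wedge$. The skewness $\alpha$ maps each segment $[o,\nu_g]$ increasingly onto $[1,\infty]$, and
\begin{equation}\label{skew}
\nu(g)=\mult(g)\,\alpha(\nu\wedge\nu_g).
\end{equation}

\item[(V2)] The \emph{index} $\iota(\nu)=\min\{\mult g:\nu_g\ge\nu\}$ divides $\iota(\nu')$ when $\nu\le\nu'$. Let $g$ have semigroup $\langle\bar\beta_0,\bar\beta_1,\dots\rangle$, and put $e_j=\gcd(\bar\beta_0,\dots,\bar\beta_j)$. On $[o,\nu_g]$ the index starts at $1$, and it jumps to $\bar\beta_0/e_j$ just after the point of skewness $e_{j-1}\bar\beta_j/\bar\beta_0^2$. The log discrepancy is $A(\nu)=2+\int_o^\nu\iota\,d\alpha$.

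\item[(V3)] A point $\nu$ is divisorial if and only if $A(\nu)\in\mathbb Q$, and all branching points are divisorial. For such a point let $\hat\iota(\nu)$ be the lcm of $\iota(\nu)$ and the denominator of $A(\nu)$. There are infinitely many upward directions at $\nu$. They all start with index $\hat\iota(\nu)$, except that when $\hat\iota(\nu)>\iota(\nu)$ exactly one starts with index $\iota(\nu)$. We call that direction \emph{special}.

\item[(V4)] Let $g$ be a branch of multiplicity $d$. Let $\sigma\in[o,\nu_g]$ be the last jump of the index, or $\sigma=o$ if $d=1$. Take the minimal embedded resolution $Y$ of $g$, or the blow-up of $0$ if $d=1$. At the point $p$ where the strict transform meets the exceptional divisor, choose coordinates $(z_1,z_2)$ in which these curves are $z_2=0$ and $z_1=0$ respectively. Then $\mm$ generates $(z_1^d)$, and $K_{Y/\mathbb A^2}$ has equation $z_1^{dA(\sigma)-1}$. A point $\nu$ has center $p$ if and only if $\nu\wedge\nu_g>\sigma$. Each $\tau\in(\sigma,\nu_g]$ is monomial in $(z_1,z_2)$, with weights $(1/d,\,A(\tau)-A(\sigma))$.

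\item[(V5)] There are finitely many divisorial or curve points $\nu_i$, and numbers $c_i>0$, such that $\phi(\nu):=\nu(I)=\sum_ic_i\,\alpha(\nu\wedge\nu_i)$. For a principal ideal this is (\ref{skew}); in general it follows from Zariski's factorization of complete ideals.
\end{itemize}

\begin{lem}\label{dom}
Let $\nu,\nu'$ be divisorial and $0<n\le n'$. Then $n\nu\le n'\nu'$ if and only if $n\alpha(\nu)\le n'\alpha(\nu\wedge\nu')$.
\end{lem}

\begin{proof}
Put $\omega=\nu\wedge\nu'$ and let $g$ be a branch. If $\nu\wedge\nu_g\le\omega$, then $\nu'\wedge\nu_g\ge\nu\wedge\nu_g$. Otherwise $\nu'\wedge\nu_g=\omega$. By (\ref{skew}) the condition is therefore sufficient. For necessity, take $\nu_g>\nu$ in a direction which does not contain $\nu'$.
\end{proof}

On points of index $1$ we have $A=1+\alpha$. The next lemma describes $A$ beyond them.

\begin{lem}\label{convex}
Let $\iota(\nu)>1$ and $A(\nu)<\infty$. Let $\rho$ be the last point of index $1$ in $[o,\nu]$, and write $\alpha(\rho)=b/a$ in lowest terms. Then $2\le a<b$, $a\mid\iota(\nu)$, and
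\[
A(\nu)\ge1+b/a+a\,(\alpha(\nu)-b/a),
\]
with equality if and only if $\iota(\nu)=a$. On each interval of constant index in $(\rho,\nu]$ we have $A=B+\iota\alpha$ with $B<0$. In particular $A/\alpha$ is strictly increasing on $[\rho,\nu]$.
\end{lem}

\begin{proof}
By (V2), $A$ is a convex function of $\alpha$, of slope $a$ just after $\rho$. There $B=(a+b-ab)/a<0$, and $B$ decreases at each later jump.
\end{proof}

The \emph{tree of $Z$} is $\Theta=\bigcup_i[o,\nu_i]$. The function $\phi$ increases strictly along $\Theta$, starting from $\phi(o)=\mu$, and it is constant along a segment after the segment leaves $\Theta$. The \emph{marked points} of $\Theta$ are $o$, the $\nu_i$, the branching points and the jumps of the index. They cut $\Theta\setminus\{o\}$ into \emph{edges} $(\sigma,\sigma']$. On an edge the index is constant, and $\phi=P+Q\alpha$ with
\[
Q=\sum_{\nu_i\ge\sigma'}c_i,\qquad P=\sum_{\nu_i\not\ge\sigma'}c_i\,\alpha(\sigma'\wedge\nu_i)\ \ge\ \mu-Q .
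\]
Let $S$ be the union of $o$ and of the edges of index $1$ with $P<Q$.

\begin{lem}\label{segment}
$S$ is a segment $[o,s]$. The function $A/\phi$ decreases strictly along $S$, and is nondecreasing along every other edge.
\end{lem}

\begin{proof}
An edge of $S$ has $Q>\mu/2$, so any two edges of $S$ are comparable. When we go down the tree, $Q$ does not decrease and $P$ and $\iota$ do not increase. So $S$ is a segment. The derivative of $(B+\iota\alpha)/(P+Q\alpha)$ has the sign of $\iota P-BQ$. This is $P-Q$ if $\iota=1$, and it is positive if $\iota>1$ by Lemma \ref{convex}.
\end{proof}

Two curves are \emph{equisingular} if some bijection between their branches preserves the semigroups, the intersection numbers and the exponents of the branches in the equation. By (V1) and (V2), this means that there is an isomorphism of their trees preserving $A$, $\phi$ and $\iota$. For reduced complex curves it is the same as having the same embedded topological type.

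\section{Jet schemes of plane germs}

For an arc $\gamma$ of order $n<\infty$ put $\nu_\gamma=\ord_\gamma/n$. For $\tau\in\V$ with $A(\tau)<\infty$, let
\[
T(n,\tau)=\{\gamma:\ \ord_\gamma\mm=n,\ \nu_\gamma\ge\tau\},\qquad c(n,\tau)=\lceil nA(\tau)\rceil .
\]

\begin{lem}\label{ball}
The set $T(n,\tau)$ is closed in the set of arcs of order $n$, and it is empty unless $\iota(\tau)\mid n$. If $\iota(\tau)\mid n$, it is an irreducible cylinder of codimension $c(n,\tau)$. Its valuation is then $n\tau^+$, where $\tau^+\ge\tau$, $\iota(\tau^+)=\iota(\tau)$ and $nA(\tau^+)=c(n,\tau)$.
\end{lem}

\begin{proof}
The case $\tau=o$ is clear, so let $\tau\ne o$. An arc of order $n$ factors through a branch $h$ whose multiplicity divides $n$, and $\nu_\gamma=\nu_h$. This gives the divisibility condition.

Choose a branch $g$ of multiplicity $d=\iota(\tau)$ with $\nu_g\ge\tau$. By (\ref{skew}), the inequality $\nu_\gamma\ge\tau$ is the closed condition $\ord_\gamma g\ge n\tau(g)$. Suppose that $d\mid n$, use the notation of (V4), and put $\lambda=A(\tau)-A(\sigma)>0$. Up to a unit, $g$ is the product of $z_2$ and a power of $z_1$. So $T(n,\tau)$ is the image of
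\[
\{\ord z_1=n/d,\ \ \ord z_2\ge\lceil n\lambda\rceil\}\subset Y_\infty .
\]
By Proposition \ref{change} it is irreducible, of codimension
\[
n/d+\lceil n\lambda\rceil+(n/d)(dA(\sigma)-1)=\lceil nA(\tau)\rceil .
\]
Its valuation is monomial with weights $(n/d,\lceil n\lambda\rceil)$. This is $n\tau^+$ for a point $\tau^+\in[\tau,\nu_g]$ with the stated properties.
\end{proof}

An \emph{integral valuation} is a valuation $v=n\nu$ with $\iota(\nu)\mid n$ and $nA(\nu)\in\mathbb Z$. We write
\[
|v|=n,\qquad\bar v=\nu,\qquad A(v)=nA(\nu),\qquad T(v)=T(n,\nu),\qquad W(v)=\overline{T(v)},
\]
and call $\iota(\nu)$ the index of $v$. The set $W(v)$ is the maximal divisorial set of $v$ \cite{Is}. It has codimension $A(v)$, and it lies in $X_m$ if and only if $v(I)>m$.

If $\bar v\ne o$, let $v^-=n\bar v^-$, where $\bar v^-<\bar v$ is defined by $A(v^-)=A(v)-1$. This is again an integral valuation. For $\tau\in(\bar v^-,\bar v]$, the sets $T(v)\subset T(n,\tau)$ are irreducible, closed among arcs of order $n$, and of the same codimension. Hence
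\begin{equation}\label{step}
T(n,\tau)=T(v),\quad\tau^+=\bar v,\quad\iota(\tau)=\iota(\bar v)\qquad\text{for }\tau\in(\bar v^-,\bar v].
\end{equation}

Given coordinates $(x,y)$ and integers $1\le n\le r$, let $[n,r]$ be the monomial valuation with weights $n,r$. Then
\[
W([n,r])=\{\ord x\ge n,\ \ord y\ge r\},\qquad A([n,r])=n+r .
\]
If $\iota(\tau)=1$, there are coordinates with $\nu_y\ge\tau$, and in any such coordinates $n\tau^+=[n,\lceil n\alpha(\tau)\rceil]$.

If $u$ is an integral valuation of index $>1$, we attach $\rho,a,b$ to $\bar u$ as in Lemma \ref{convex}, and define $\kappa,\delta,d$ by
\begin{equation}\label{data}
|u|=\kappa a,\qquad|u|\alpha(\bar u)=\kappa b+\delta/a,\qquad A(u)=\kappa(a+b)+d .
\end{equation}
Then $\kappa$ and $d$ are integers and $0<\delta\le d$. Moreover $\delta=d$ if and only if $u$ has index $a$.

\medskip
We say that an integral valuation $w$ is a \emph{predecessor} of $v$ in the following two cases:
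\begin{itemize}
\item $w=v^-$;
\item in some coordinates, $v=[n,r]$ with $n\ge2$ and $w^-=[n-1,r-1]$.
\end{itemize}
In the second case we call $w$ a \emph{lateral} predecessor; an example is $w=[n-1,r]$. In both cases $A(w)=A(v)-1$.

\begin{lem}\label{pred}
If $w$ is a predecessor of $v$, then $W(v)\subsetneq W(w)$.
\end{lem}

\begin{proof}
The codimensions differ, and the inclusion is clear for $w=v^-$. Let $w$ be lateral and put $u=w^-$. On $W(u)$, let $\xi$ be the coefficient of $t^{n-1}$ in $x$, and $\eta$ that of $t^{r-1}$ in $y$. The subset $T(u)$ is given by $\xi\ne0$ if $r>n$, and by $(\xi,\eta)\ne(0,0)$ if $r=n$.

Choose a branch $g$ with $\nu_g\ge\bar w$. By (\ref{skew}) and (\ref{step}), an arc of $T(u)$ lies in $T(w)$ if and only if $\ord_\gamma g>u(g)$. This means that the $u$-initial form of $g$ vanishes at $(\xi,\eta)$. So $T(w)$ is the inverse image, under the linear projection $(\xi,\eta):W(u)\to k^2$, of a nonempty set stable under $(\xi,\eta)\mapsto(\lambda^{n-1}\xi,\lambda^{r-1}\eta)$ for $\lambda\in k^*$. The closure of this set contains the origin, whose inverse image is $W(v)$.
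\end{proof}

An inclusion $W(v)\subsetneq W(u)$ implies that $u\le v$ and $A(u)<A(v)$. We shall use only these two consequences.

\begin{prop}\label{key}
Let $u,v$ be integral valuations with $u\le v$ and $A(u)<A(v)$. Then $u\le w$ for some predecessor $w$ of $v$.
\end{prop}

\begin{proof}
Put $n=|v|$. If $|u|=n$, then $\bar u<\bar v$ and $u\le v^-$. So assume that $|u|<n$, and that $\bar v=o$ or $u\not\le v^-$. Put $M=|u|\alpha(\bar u)$. Let $\rho$ be the last point of index $1$ in $[o,\bar u]$, and choose coordinates with $\nu_y\ge\rho$.

We claim that $v=[n,r]$, where $r\ge M$ and either $r=n$ or $r=\lceil M\rceil$. If $\bar v=o$, this follows from Lemma \ref{dom}. Otherwise that lemma gives
\[
n\alpha(\bar v^-\wedge\bar u)<M\le n\alpha(\bar v\wedge\bar u).
\]
So there is $\tau\in(\bar v^-,\bar v]$ with $\tau\le\bar u$ and $n\alpha(\tau)=M$. If $\iota(\tau)>1$, Lemma \ref{convex} yields
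\[
nA(\tau)=M\,\frac{A(\tau)}{\alpha(\tau)}\le M\,\frac{A(\bar u)}{\alpha(\bar u)}=A(u).
\]
Then $A(v)=\lceil nA(\tau)\rceil\le A(u)$, a contradiction. Hence $\tau\le\rho$, and the claim follows from (\ref{step}).

The lateral predecessor $w=[n-1,r]$ satisfies
\[
|w|\,\alpha(\bar w\wedge\bar u)\ge\min\{r,(n-1)\alpha(\rho)\}.
\]
By Lemma \ref{dom} we are done if $(n-1)\alpha(\rho)\ge M$, and in particular if $\rho=\bar u$.

There remains the case where $u$ has index $>1$ and $(n-1)b/a<M$. Then $n-1<M$, so $r=\lceil M\rceil$ in both cases of the claim. With the notation (\ref{data}),
\[
\kappa a<n\le\kappa a+\lceil\delta/b\rceil,\qquad r=\kappa b+\lceil\delta/a\rceil .
\]
Since $\delta\le d$, the inequality $A(u)<n+r$ gives $d<\lceil d/2\rceil+\lceil d/3\rceil$. But $\lceil d/3\rceil\le\lfloor d/2\rfloor$ for $d\ge2$, so $d=1$. Thus $v=[\kappa a+1,\kappa b+1]$ and $u^-=[\kappa a,\kappa b]$, and $u$ is itself a lateral predecessor of $v$.
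\end{proof}

Put $n_+=\lceil(m+1)/\mu\rceil$. Recall that $\PP_m$ consists of $(n_+,o)$ and of the pairs $(n,\tau)$ with $\tau\in\Theta\setminus\{o\}$, $\iota(\tau)\mid n$ and $n\phi(\tau)=m+1$. The latter pairs have $n<n_+$, so $\PP_m$ is finite. We call $n$ the order of the pair and $n\tau^+$ its valuation. The set $K(n,\tau)$ is the closure of the image of $T(n,\tau)$ in $\mathbb A^2_m$.

\begin{theo}\label{main}
Let $Z$ be defined by a nonzero ideal $I\subset\mm$, and let $m\ge0$. The irreducible components of $Z_m^0$ are the sets $K(n,\tau)$, where $(n,\tau)\in\PP_m$ satisfies
\[
(\star)\qquad\text{there is no }(n-1,\tau')\in\PP_m\text{ with }\tau'>\tau\text{ and }c(n-1,\tau')<c(n,\tau).
\]
These sets are distinct, and $K(n,\tau)$ has codimension $c(n,\tau)$ in $\mathbb A^2_m$. Condition $(\star)$ holds whenever $\tau\notin S$, and in particular whenever $\iota(\tau)>1$.
\end{theo}

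\begin{proof}
The arcs of order at least $n_+$ form the closure of $T(n_+,o)$. If $\gamma\in X_m$ has order $n<n_+$, the first point $\tau$ of $[o,\nu_\gamma]$ with $n\phi(\tau)=m+1$ lies in $\Theta\setminus\{o\}$, and $\gamma\in T(n,\tau)$. So $X_m$ is the union of the $W(v)$, where $v$ runs over the valuations of the pairs in $\PP_m$. These valuations are distinct, since $\tau$ is the first point of $[o,\bar v]$ at which $n\phi\ge m+1$.

Fix a pair $(n,\tau)$, with valuation $v$. We must show that $W(v)$ is a component of $X_m$ exactly when $(\star)$ holds. Note that $v^-(I)\le m$ if $\tau\ne o$.

Suppose that $W(v)$ is not a component. Then $W(v)\subsetneq W(u)$ for some $u$ with $u(I)>m$. By Proposition \ref{key}, $v$ has a predecessor $w$ with $w(I)>m$. It must be lateral, so $v=[n,r]$ and $w^-=[n-1,r-1]$. We have $w^-(I)\le m$. Indeed, if $r>n$ then $w^-\le v^-$, and if $r=n$ then $w^-(I)=(n_+-1)\mu$. Hence there is $\tau'\in(\bar w^-,\bar w]$ with $(n-1,\tau')\in\PP_m$. Then $\tau'>\bar w^-\ge\bar v\ge\tau$ and $c(n-1,\tau')=A(v)-1$. So $(\star)$ fails.

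Conversely, suppose that a pair $(n-1,\tau')$, with valuation $u$, violates $(\star)$. If $\tau\ne o$, then $(n-1)A(\tau')<nA(\tau)$ and $(n-1)\phi(\tau')=n\phi(\tau)$. By Lemma \ref{segment} we get $\tau\in S$, which proves the last assertion of the theorem. Let $\rho\ge\tau$ be the last point of index $1$ in $[o,\bar u]$, and take coordinates with $\nu_y\ge\rho$. Then $v=[n,r]$ with $r=\lceil n\alpha(\tau)\rceil$.

We show that $u\le v$. If $\rho=\bar u$, then $u=[n-1,r']$, and $A(u)<A(v)$ gives $r'\le r$. Otherwise we use (\ref{data}), with $n=\kappa a+1$. The inequality $A(u)<A(v)$ gives $r\ge\kappa b+d$. Also $r-1<nb/a=\kappa b+b/a$, so $d\le b$. Therefore
\[
n\alpha(\bar v\wedge\bar u)\ge\min\{r,nb/a\}\ge\kappa b+d/a\ge|u|\alpha(\bar u),
\]
and $u\le v$ by Lemma \ref{dom}. Proposition \ref{key} now gives a predecessor $w\ge u$ of $v$. By Lemma \ref{pred}, $W(v)\subsetneq W(w)\subset X_m$.
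\end{proof}

For $t\ge0$, let $\langle t\rangle$ be the number of positive integers smaller than $t$. Put $n_-=\langle(m+1)/\phi(s)\rangle+1$, with the convention $1/\infty=0$. The segment $S=[o,s]$ carries exactly one pair $(n,\tau_n)\in\PP_m$ for each $n$ with $n_-\le n\le n_+$, and no other pair. Put $r_n=\lceil n\alpha(\tau_n)\rceil$. Let $\varepsilon=1$ if $(n_-,\tau_{n_-})$ satisfies $(\star)$, and $\varepsilon=0$ otherwise.

\begin{cor}\label{count}
The number of irreducible components of $Z_m^0$ is
\[
N(m)=r_{n_-}-n_++\varepsilon+\sum_{(\sigma,\sigma']\not\subset S}\left(\Bigl\langle\frac{m+1}{\iota(\sigma')\phi(\sigma)}\Bigr\rangle-\Bigl\langle\frac{m+1}{\iota(\sigma')\phi(\sigma')}\Bigr\rangle\right),
\]
where the sum runs over the edges of $\Theta$ outside $S$.
\end{cor}

\begin{proof}
The sum counts the pairs outside $S$, and these all satisfy $(\star)$. Let $n_-<n\le n_+$. By Lemma \ref{segment}, the pair $(n-1,\tau_{n-1})$ has the smallest value of $c$ among the pairs of order $n-1$. So $(n,\tau_n)$ satisfies $(\star)$ if and only if $r_{n-1}>r_n$.

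Along $S$, regard $t\alpha$ as a function of $t=(m+1)/\phi$. It is piecewise linear, with slopes $-P/Q\in(-1,0]$, and $r_n$ is the ceiling of its value at $t=\min\{n,(m+1)/\mu\}$. So $r_{n-1}-r_n\in\{0,1\}$. The number of $n>n_-$ which give a component is therefore $r_{n_-}-r_{n_+}=r_{n_-}-n_+$.
\end{proof}

\begin{rem}
For a singular branch with semigroup $\langle\bar\beta_0,\dots,\bar\beta_g\rangle$, the segment $S$ is the set of points of index $1$ in $\Theta$, and $r_{n_-}=n_+$. With $\bar\beta_{g+1}=\infty$, we obtain
\[
N(m)=\varepsilon+\sum_{j=1}^g\left(\Bigl\lfloor\frac{m\,e_j}{e_{j-1}\bar\beta_j}\Bigr\rfloor-\Bigl\lfloor\frac m{\bar\beta_{j+1}}\Bigr\rfloor\right).
\]
This is the count of \cite{Mo}, which is thus valid in every characteristic.
\end{rem}

\section{The graph of components and equisingularity}

From now on $Z=C$ is a curve $f=0$. The vertices of level $m\ge0$ of $\G(C)$ are the components of $C_m^0$. As in \cite{ALMM}, a vertex of level $m+1$ is joined to every vertex of level $m$ which contains its truncation. We weight $K(n,\tau)$ by its codimension and by $n$, the smallest order of an arc above it. Isomorphisms of graphs are required to preserve levels and weights.

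\begin{prop}\label{edges}
Let $(n,\tau)$ and $(n',\tau')$ define vertices of levels $m$ and $m+1$, with valuations $u$ and $v$.
\begin{itemize}
\item[(i)] If $n'=n$, they are joined if and only if $\tau\le\tau'$.
\item[(ii)] They are joined if $n'=n+1$, $A(v)=A(u)+1$, $\tau\ne o$, and the point $\bar u^-\in[o,\tau)$ has index $1$ and satisfies $\bar u^-\ge\tau'$.
\item[(iii)] Suppose that they are joined and that neither (i) nor (ii) applies. Then $u$ has index $2$. With the notation (\ref{data}), we have $\tau'\le\rho$, either $d=2$ or $b=3$, and
\[
v=[\,2\kappa+\lfloor d/b\rfloor+1,\ \kappa b+\lfloor d/2\rfloor+1\,]
\]
in all coordinates with $\nu_y\ge\rho$.
\end{itemize}
\end{prop}

\begin{proof}
The vertices are joined when $W(v)\subset W(u)$. If $n'=n$, this means that $T(n,\tau')\subset T(n,\tau)$. This holds if $\tau\le\tau'$. Conversely it makes $\tau$ and $\tau'$ comparable, and the values of $\phi$ then give $\tau\le\tau'$. The conditions in (ii) say precisely that $u$ is a lateral predecessor of $v$, so Lemma \ref{pred} applies.

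In case (iii) we have $W(v)\subsetneq W(u)$, and $u$ is not a predecessor of $v$. Since $W(v)$ is a component of $X_{m+1}$, we have $u(f)=m+1$. The set $X_{m+1}\cap W(u)$ is cut out in $W(u)$ by one equation, so $A(v)=A(u)+1$. Let $w\ge u$ be a predecessor of $v$. Then $A(w)=A(u)$, and $w(f)\le m+1$ by Lemma \ref{pred}. Hence $w(g)=u(g)$ for every branch $g$ of $C$.

If $|w|=|u|$, or if $u$ is monomial, then $W(w)\subset W(u)$, so $w=u$, which is excluded. Thus $|w|>|u|$ and $u$ has index $>1$. By (\ref{skew}), $\bar w\wedge\nu_g<\bar u\wedge\nu_g$, so $\bar w\wedge\nu_g=\bar w\wedge\bar u$ does not depend on $g$. By (\ref{skew}) again, $\bar u\wedge\nu_g$ does not depend on $g$. It equals $\tau$, because $u(f)=m+1$. So all branches of $C$ lie above $\tau$, and the points of index $1$ in $\Theta$ form the segment $[o,\rho]$. Put
\[
M=n\alpha(\tau)=(m+1)/\mu=\kappa b+\delta'/a,\qquad\text{so that }0<\delta'\le\delta\le d .
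\]

If $v$ had index $>1$, we would have $w=v^-$, $\rho\le\bar w<\tau$ and $|w|\alpha(\bar w)=M$. Lemma \ref{convex} would give $A(w)<nA(\tau)\le A(u)$, a contradiction. So $\tau'\le\rho$, and $v=[n',r]$ in all coordinates with $\nu_y\ge\rho$. In these coordinates $[i,j](f)=\mu\min\{j,ib/a\}$. As $W(v)$ is a component, $r$ and $n'$ are the smallest integers exceeding $M$ and $Ma/b$ respectively. The equality $A(v)=A(u)+1$ becomes
\[
d=\lfloor\delta'/a\rfloor+\lfloor\delta'/b\rfloor+1 .
\]
If $d=1$, then $u$ is a lateral predecessor of $v$. So $d\ge2$ and $\delta'\ge a$. Since $1/a+1/b<1$, the right hand side is at most $\lfloor\delta'\rfloor$. Hence $\delta'=\delta=d$, and $u$ has index $a$. If $a\ge3$, we would get $d\le7d/12+1$, which contradicts $d\ge a$. So $a=2$. If $b\ge5$, then $d\le7d/10+1$, and $d=3$ does not satisfy the equation; so $d=2$.
\end{proof}

\begin{cor}\label{inv}
Equisingular curves over $k$, reduced or not, have isomorphic graphs.
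\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{edges}, the tree determines the vertices, their weights, and the edges of types (i) and (ii). For $u,v$ of the shape described in (iii), we show that the inclusion $W(v)\subset W(u)$ depends only on $b,\kappa,d$. Take a branch $h$ of multiplicity $2$ with $\nu_h\ge\bar u$.

If $\operatorname{char}k\ne2$ or $b=3$, the local ring of this branch is $k[[t^2,t^b]]$, so we may take $h=y^2-x^b$. In these coordinates $\nu_y\ge\rho$, and both $u$ and $v$ are determined by $b,\kappa,d$.

If $\operatorname{char}k=2$ and $b>3$, then $d=2$, and we show that the inclusion never holds. Give $x,y$ the weights $2,b$. We may take $h=y^2+x^b+\lambda x^{(b+1)/2}y$ up to terms of weight at least $2b+2$. On $T(u)$ we have
\[
x=t^{2\kappa}(\xi_0+\xi_1t+\cdots),\quad y=t^{\kappa b}(\eta_0+\cdots),\quad\xi_0\ne0,\quad\ord h\ge2\kappa b+2 .
\]
So $\eta_0^2=\xi_0^b$ and $\xi_0^{b-1}\xi_1=\lambda'\xi_0^{(b+1)/2}\eta_0$, where $\lambda'=\lambda$ if $\kappa=1$ and $\lambda'=0$ otherwise. Hence $\xi_1^2=\lambda'^2\xi_0^3$ on $W(u)$. This equation fails on $W(v)=W([2\kappa+1,\kappa b+2])$.
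\end{proof}

The vertices of order $n$ come from the subtree
\[
\Theta_n=\{\tau\in\Theta:\ \iota(\tau)\mid n\}.
\]
We call two subsets of such trees \emph{similar}, and write $\sim$, if some order isomorphism between them preserves $A$ and $\phi$. We call them \emph{isomorphic}, and write $\cong$, if it can be chosen to preserve $\iota$ as well. The next theorem rests on the fact that two trees can have similar $\Theta_n$ for every $n$ without being isomorphic.

\begin{theo}\label{six}
For $j,l\in\{1,2,3\}$, consider the complex branches
\[
D_j:\ y=jx^{4/3}+x^{j+1/2},\qquad E_{jl}:\ y=jx^{4/3}+x^{13/9}+x^{l+1/2}.
\]
The curves
\begin{align*}
C&=D_1\cup D_2\cup D_3\cup E_{12}\cup E_{23}\cup E_{31},\\
C'&=D_1\cup D_2\cup D_3\cup E_{13}\cup E_{21}\cup E_{32}
\end{align*}
have different topological types, and $\G(C)$ is isomorphic to $\G(C')$. The isomorphism also preserves the embedding dimensions of the components. The same holds after adding to both curves finitely many branches $y=jx^{4/3}$, $j=4,5,\dots$
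\end{theo}

\begin{proof}
In each curve the six branches have different characteristic exponents. Consider the branches with exponents $(4/3,3/2)$ and $(4/3,13/9,5/2)$. Their order of coincidence is $13/9$ in $C$ and $4/3$ in $C'$. So the curves are not equisingular.

We identify their trees $\Theta,\Theta'$ with the Eggers--Wall trees, on which the exponent is $A-1$ \cite{GGP}. They have the same part of index $1$, a segment which ends at exponent $4/3$. Three edges of index $3$ leave its end, and each of them forks at exponent $13/9$, into directions of indices $3$ and $9$. We construct for each $n$ a similarity $\psi_n:\Theta_n\to\Theta'_n$ which is the identity on the part of index $1$.

If $9\nmid n$, both subtrees lie on the paths leading to the $D_j$, and we take the identity. Suppose that $9\mid n$. After the fork, on the path to $D_l$ as well as on the path to $E_{jl}$, the slope $d\phi/dA=Q/\iota$ is $6/3=18/9=2$ up to the exponent $l+1/2$. It is $1$ afterwards, and this last edge belongs to the subtree exactly when $n$ is even. So, up to similarity, these paths depend only on the label $l$. In both trees the three forks carry the sets of labels $\{1,2\},\{2,3\},\{3,1\}$. This gives $\psi_n$. If further branches are added, we let $\psi_n$ fix their paths.

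The map $(n,\tau)\mapsto(n,\psi_n(\tau))$ identifies the sets $\PP_m$ and preserves $c$. Condition $(\star)$ and Proposition \ref{edges}(ii) compare points of different orders only through points of index $1$, so both are preserved. The edges of type (i) are preserved as well. There are none of type (iii), since no point has index $2$. So the graphs are isomorphic.

Finally, the components of index $1$ are linear spaces. Any other component, of order $n$, contains the jets of a family of arcs
\[
x=\lambda^3\xi(t),\qquad y=j\lambda^4\xi(t)^{4/3}+o(\lambda^4)\qquad(\lambda\to0^+)
\]
for every series $\xi$ of order $n$. Indeed, one may take arcs on a branch of multiplicity $\iota(\tau)$ above $\tau$ given by a Puiseux polynomial. Along this family the nonlinear terms of an equation of the component are $O(\lambda^6)$. So its linear part involves only the first $n$ coefficients of $x$ and the first $4n/3$ coefficients of $y$, which all vanish on the component. The embedding dimension is therefore $2(m+1)-7n/3$ for both curves.
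\end{proof}

We now show that six branches are needed. In the rest of the paper $C$ and $C'$ are reduced curves over $k$, with trees $\Theta$ and $\Theta'$.

\begin{prop}\label{shadow}
If $\G(C)$ and $\G(C')$ are isomorphic, then $\Theta_n\sim\Theta'_n$ for every $n$.
\end{prop}

\begin{proof}
The multiplicity $\mu$ is the number of levels which have a vertex of codimension $2$. We may assume that $\mu\ge2$. An unbounded edge of index $1$ then has $Q=1\le P$, so $S$ is bounded, and so is the corresponding segment $S'\subset\Theta'$.

Cut $(\mu,\infty)$ into intervals $J_1,J_2,\dots$, open on the left, at the values taken by $\phi$ on the marked points of both trees. Over $J_i$, the set $\Theta_n\setminus S$ is a disjoint union of segments, which we call \emph{strands}. On a strand $A$ is an affine function of $\phi$. Fix a compact interval $J_i^*$ of positive length in the interior of $J_i$. Let $\ell$ be a large prime and $N=n\ell$, so that $\Theta_N=\Theta_n$ and $\Theta'_N=\Theta'_n$.

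Consider the paths in $\G(C)$ which consist of one vertex of order $N$ at each level $m$ with $(m+1)/N\in J_i^*$. By Theorem \ref{main} and Proposition \ref{edges}(i), each strand gives one such path, and any other would lie on an edge of $S$. On an edge of $S$ the numbers $P<Q$ are integers, since they are the coordinates of a vertex of the Newton polygon of $f$ in coordinates with $\nu_y\ge s$. For large $\ell$ the edge carries pairs of orders $N$ and $N-1$ at all the levels considered. Their values of $c$ are
\[
N+\Bigl\lceil\frac{m+1-PN}{Q}\Bigr\rceil\qquad\text{and}\qquad N-1+\Bigl\lceil\frac{m+1-PN+P}{Q}\Bigr\rceil .
\]
When $Q\mid m-PN$, the two ceilings agree and $(\star)$ fails for the first pair. So for large $\ell$ no path lies on $S$.

The isomorphism of graphs thus gives a bijection between the strands over each $J_i$. Along a path, the codimensions determine $A$ to within $1/N$. Only finitely many affine functions occur, so for large $\ell$ corresponding strands carry the same function $A$. A strand lies above another one if and only if their paths are parts of a single ascending path of vertices of order $N$. Hence $\Theta_n\setminus S\sim\Theta'_n\setminus S'$.

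Apply this first with $n$ divisible by all indices. The lower endpoints of the connected components of $\Theta\setminus S$ are the marked points of $S$, with the possible exception of $o$, where $(\phi,A)=(\mu,2)$. So $S\sim S'$. For any $n$, a connected component of $\Theta_n\setminus S$ is attached to the point of $S$ given by the infimum of $\phi$ on that component. The two similarities therefore glue.
\end{proof}

We call $A$ the \emph{height}. The \emph{slope} of an edge is the positive integer $d\phi/dA=Q/\iota$; it equals $1$ on unbounded edges. Let $p\ne o$ be a marked point of finite height, and let $n_p=\hat\iota(p)/\iota(p)$ be the denominator of $\iota(p)A(p)$. At least one edge leaving $p$ is not special. Let $e$ be the incoming slope at $p$, and let $e_1,e_2,\dots$ now denote the outgoing slopes. The additivity of $Q$ gives
\begin{equation}\label{balance}
e=\sum_je_j+(n_p-1)\sum_{j\text{ not special}}e_j .
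\end{equation}
In particular the slope drops strictly along every edge leaving $p$.

A \emph{limb} of height $h$ is a connected component $U$ of the part of the tree where $A>h$. Its infimum is its \emph{foot}, and it is a \emph{ray} if it has only one end. Let $U_n$ be the set of its points whose index divides $n$. A family of limbs of $\Theta$ and a family of limbs of $\Theta'$, all of the same height, are \emph{matched} if for every $n$ their nonempty sets $U_n$ agree up to similarity, counted with multiplicity. This property passes to the limbs of any greater height contained in the two families. It is also preserved when we delete a pair of isomorphic limbs. We make three observations.

\begin{itemize}
\item[(a)] Let $p\in U_n$ be marked, of finite height. If $nA(p)\in\mathbb Z$, all the edges leaving $p$ lie in $U_n$. Otherwise only the special edge does, if there is one. Marked points are visible on $U_n$, as endpoints or changes of slope. So the similarity class of $U_n$ tells whether $U_n=U$.

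\item[(b)] \emph{Matched families have the same rays up to isomorphism.} Indeed, by (a) they contain equally many rays of a given similarity class with final index dividing $n$. By M\"obius inversion, the same is true for final index equal to $n$. On a ray the product of index and slope is constant, so the final index determines $\iota$.

\item[(c)] On two similar segments with no branching point in their interiors, the ratio $\iota'/\iota=Q'/Q$ is constant. \emph{If a prime $\ell$ occurs in this ratio, neither index gains a factor $\ell$ along the segment.} Otherwise both would gain it at the same height $h$. Both would then have the same $\ell$-adic valuation as the denominator of $h$, a contradiction.
\end{itemize}

\begin{lem}\label{comb}
Let $F$ and $F'$ be matched families, each consisting of limbs with a common foot. If $F$ has at most five ends in all, then $F$ and $F'$ are isomorphic.
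\end{lem}

\begin{proof}
We argue by induction on the number of branching points in the limbs of $F$. The families are similar, as we see by taking $n$ divisible by all indices. By (b) we may delete their rays. At most two limbs remain in each.

Suppose that one limb remains. By induction, the families of limbs issuing from the first branching points are isomorphic. So the initial segments have the same $Q$ and the same slopes, hence the same index, and we are done.

Now let $F=\{U,V\}$ and $F'=\{U',V'\}$, where $U\sim U'$, $V\sim V'$, and $U$ has two ends. By induction it suffices to find one limb of $F$ isomorphic to one limb of $F'$. Counting the nonempty $U_n,V_n$ shows that $F$ and $F'$ have the same initial indices. By (V3) and the common foot, one of these two indices divides the other. After exchanging $F$ and $F'$ if necessary, the initial index of $U'$ is $\theta$ times that of $U$, for an integer $\theta$. If $\theta>1$, then $V$ has the same initial index as $U'$.

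We regard $U'$ as $U$ with a second index $\iota'$. Let $p$ be its branching point, and let $Y_1,Y_2$ be the rays with foot $p$, of initial slopes $e_1,e_2$. Along $Y_j$ each index is multiplied by $e_j$ in total. The number $n_p$ computed with $\iota'$ is $n_p'=n_p/\gcd(n_p,\theta)$.

\smallskip
\emph{First case: some prime $\ell$ divides $\theta$ but not $n_p$.} Then $\ell$ occurs in $\iota'/\iota$ everywhere on $U$. By (c), the $\ell$-adic valuation of $\iota$ is constant on $U$. Let $L$ be the lcm of the values of $\iota$ on $U$. For $n\mid L$ the sets $U'_n$ and $V_n$ are empty, so $U_n\sim V'_n$. By (a), $V'_L=V'$. Thus $U_n$ and $V'_n$ depend only on $\gcd(n,L)$, and $\{U\}$ and $\{V'\}$ are matched. By induction $U\cong V'$.

\smallskip
\emph{Second case: every prime factor of $\theta$ divides $n_p$.} We claim that either $U\cong U'$ or, after renumbering,
\begin{equation}\label{cross}
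Y_1\text{ is special for }\iota,\quad Y_2\text{ is special for }\iota',\quad Y_1\not\sim Y_2,\quad n_p\nmid e_1 .
\end{equation}

Suppose that $\theta=1$. By (\ref{balance}), either $\iota=\iota'$, or each index has a special ray and these differ, say $Y_1$ for $\iota$ and $Y_2$ for $\iota'$. If $Y_1\sim Y_2$, exchanging them gives $U\cong U'$. The ratio $\iota'/\iota$ on $Y_1$ is $n_p>1$, so $e_1$ is prime to $n_p$ by (c). This proves the claim for $\theta=1$.

Suppose that $\theta>1$, so that $n'_p$ is a proper divisor of $n_p$. By (\ref{balance}), $n'_p>1$, and the sum of the non-special slopes is smaller for $\iota$ than for $\iota'$. So some ray, say $Y_1$, is special for $\iota$ and not for $\iota'$. The ratio on $Y_1$ is $\theta n'_p$. By (c), $e_1$ is prime to $n'_p$, and so $n_p\nmid e_1$. If $Y_2$ were not special for $\iota'$, then (\ref{balance}) would give $e_1+n_pe_2=n'_p(e_1+e_2)$, and $n'_p$ would divide $e_1$. So $Y_2$ is special for $\iota'$, and $e_2<e_1$. The claim is proved.

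Assume (\ref{cross}) and take $n=\iota(p)e_1$. Then $nA(p)\notin\mathbb Z$, and $U_n$ is the whole path from the foot of $U$ to the end of $Y_1$. The set $U'_n$ does not meet $Y_1$, and $Y_2\not\sim Y_1$, so $U'_n\not\sim U_n$. Hence $V'_n\sim U_n$. Thus $V'_n$ is an unbounded path whose marked points of finite height have heights in $\frac1n\mathbb Z$, except for one point $q'$ of height $A(p)$. By (a), $q'$ is the only branching point of $V'$ on this path. So it is the first branching point of $V'$, and the special limb at $q'$ is a ray similar to $Y_1$. Let $q$ be the first branching point of $V$; it also has height $A(p)$.

We apply (b) to the limbs of height $A(p)$ contained in $F$ and $F'$. The special ones are those whose initial index times $A(p)$ is not an integer, so isomorphisms preserve them. In $F'$ they are the ray $Y_2\subset U'$ and the special ray at $q'$. It follows that $Y_1\subset U$ is isomorphic to the special ray at $q'$, so $q'$ has index $\iota(p)$. It also follows that $V$ has a special ray at $q$ similar to $Y_2$.

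Since $V\sim V'$, there is at $q'$ a ray similar to $Y_2$, and it is not special. Now $n_{q'}=n_p$, and the incoming slopes at $q'$ and $p$ agree. By (\ref{balance}) there is no third edge leaving $q'$. So $V'$ is similar to $U$, with the same indices on the three edges at the branching point. By (c), $U\cong V'$.
\end{proof}

We define the \emph{content} of a component as the gcd of the values of its valuation $v$. It is the integer $q$ such that $v=q\ord_E$ for a prime divisor $E$.

\begin{theo}\label{five}
Let $C$ and $C'$ be reduced plane curve germs over $k$.
\begin{itemize}
\item[(i)] If $C$ has at most five branches, then $C$ and $C'$ are equisingular if and only if $\G(C)$ and $\G(C')$ are isomorphic.
\item[(ii)] For any number of branches, $C$ and $C'$ are equisingular if and only if there is an isomorphism between $\G(C)$ and $\G(C')$ which preserves contents.
\end{itemize}
\end{theo}

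\begin{proof}
The monomial weights in the proof of Lemma \ref{ball} show that $K(n,\tau)$ has content $\gcd(n/\iota(\tau),c(n,\tau))$. Together with Corollary \ref{inv}, this proves that equisingular curves have isomorphic graphs, contents included.

Suppose that the graphs are isomorphic. By Proposition \ref{shadow}, the families of limbs of $\Theta$ and $\Theta'$ with foot $o$ are matched. If $C$ has at most five branches, Lemma \ref{comb} gives $\Theta\cong\Theta'$. This proves (i).

For (ii), return to the proof of Proposition \ref{shadow}, with $n$ divisible by all indices and $N=n\ell$. On the path of a strand of index $\iota$, a vertex of codimension $c$ and content $q$ satisfies $\gcd(q,n)=\gcd(n/\iota,c)$. Slopes are at least $1$, so for large $\ell$ the codimension takes at least $n$ consecutive values along the path. The maximum of $\gcd(q,n)$ on the path is therefore $n/\iota$. So corresponding strands have the same index. As $S$ and $S'$ have index $1$, the similarity $\Theta\sim\Theta'$ constructed there is an isomorphism.
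\end{proof}

\end{document}
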